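\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Individually Stable Dynamics over Paths and Trees:\\ Short Proofs by Symmetric Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graph hedonic game, players sit on the vertices of a graph and gather into connected coalitions. Fanelli, Gourv\`es, Igarashi and Moscardelli proved that individually stable dynamics converge on paths under monotone preferences, and on trees under local additively separable preferences. Their proofs follow in detail the order in which deviations occur. We derive both theorems, in full generality, from one observation: symmetric weights can be placed on the pairs of players so that every deviation increases the total weight inside coalitions. The weights are chosen in a single pass through the graph.
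\end{abstract}

\section{Introduction}

Hedonic games \citep{DG80,BJ02} describe the formation of groups by players who care only about the members of their own group. When cooperation requires communication, it is natural to allow only those groups that are connected in a given network. This leads to \emph{graph hedonic games} \citep{Dem04,IE16}.

A basic way for groups to evolve is through \emph{individually stable} (IS) dynamics: one player at a time moves to a coalition she likes better, provided that nobody there is harmed by her arrival. Such a process may run forever. \citet{FGIM25} classified the combinations of graph topology and preferences for which it must stop. Their two principal theorems establish convergence on paths with \emph{monotone} preferences and on trees with \emph{local additively separable} (LAS) preferences. The purpose of this article is to give a short common explanation of these theorems.

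\begin{table}[ht]
\centering\small
\begin{tabular}{ll|ll}
\toprule
graph & preferences & \citet{FGIM25} & this article\\
\midrule
paths & monotone & Th.~3.2: interleaved deviation times & Th.~\ref{thm:paths}: symmetric weights\\
trees & LAS & Th.~5.2: edge labels and counting & Th.~\ref{thm:trees}: symmetric weights\\
paths & IR, $\le 3$ coalitions & Th.~3.4: induction on nested returns & Th.~\ref{thm:three}: a plane polygon\\
\bottomrule
\end{tabular}
\caption{The convergence theorems and their proofs. IR stands for individually rational. Results of \citet{FGIM25} are numbered as in the arXiv version.}
\label{table}
\end{table}

\medskip
\noindent{\bf Contributions.}
Table~\ref{table} compares the arguments. The original proof for paths assumes a cyclic sequence, selects a player and two deviation times at each boundary between coalitions, and proves four claims about them by simultaneous induction. Our proof looks at only one deviation at a time. Going from left to right, each player inherits her weights towards earlier players, and chooses her weights towards later players so as to match her preferences. Monotonicity keeps the new weights positive, and positivity lets the later players do the same. On trees, each player inherits just one weight and rescales her values to match it. This replaces the labeling scheme and the counting lemmas of the original proof.

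The complete proofs of the two theorems consist of Lemma~\ref{lem:potential} and the proofs of Theorems~\ref{thm:paths} and~\ref{thm:trees}, and they rely on no outside result. We add two independent complements: a short proof of convergence on paths from at most three coalitions under individually rational preferences, and a short derivation of the known bounds on the number of deviations on trees.

\medskip
\noindent{\bf Related work.}
All the convergence statements and bounds proved here are due to \citet{FGIM25}, and we know of no earlier proofs other than theirs. The potential function that we use is the one of \citet{BJ02} for symmetric additively separable games. See \citet{Suk15} for an extension of it, and \citet{BBW23} for IS dynamics without graph constraints. Our main new step is to show that this potential applies on a path to arbitrary monotone preferences, which need be neither additive nor symmetric.

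Rescaling asymmetric interactions to make them symmetric is a familiar device. It yields a weighted potential in the sense of \citet{MS96}, and it is the reason why Markov chains on trees are reversible \citep{Kel79}. \citet{BKS23} use it for public goods games on networks. Closest to our argument for trees, \citet{KS20} characterize the rules for sharing edge weights under which best responses converge in clustering games. For trees, we claim only the observation that this device applies after a small perturbation.

The boundaries between coalitions on a path resemble a competitive tridiagonal system of differential equations. For such systems, \citet{Smi84} proved the convergence of bounded orbits and \citet{FG99} constructed a Lyapunov function. Our potential plays an analogous role, although we do not use their results.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:model} gives the definitions and the potential. Paths are treated in Section~\ref{sec:paths} and trees in Section~\ref{sec:trees}. We close with some open questions.

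\section{Model}\label{sec:model}

Let $(N,L)$ be a finite connected undirected graph whose $n\ge2$ vertices are the players. A nonempty set of players is a \emph{feasible coalition} if it induces a connected subgraph. A \emph{state} is a partition of $N$ into feasible coalitions. In a \emph{graph hedonic game}, each player $i$ has a complete and transitive preference relation $\succeq_i$, with strict part $\succ_i$, over the feasible coalitions containing her.

\subsection{Preferences}

Preferences are \emph{individually rational} (IR) if $S\succeq_i\{i\}$ for every feasible $S$ and every $i\in S$. They are \emph{monotone} if $S'\succeq_i S$ whenever $i\in S\subseteq S'$ and both coalitions are feasible. They are \emph{local additively separable} (LAS) if each player $i$ ranks coalitions $S$ by the utility $\sum_{j\in S}v_i(j)$, where the values $v_i(j)$ are nonnegative and vanish unless $j$ is a neighbor of $i$. The values need not be symmetric. Clearly LAS implies monotone, and monotone implies IR.

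\subsection{The dynamics under individual stability}

Let $\pi$ be a state, let $i\in S\in\pi$, and let $T\in\pi\cup\{\emptyset\}$ with $T\ne S$. Player $i$ has an \emph{IS deviation from $S$ to $T$} if $T\cup\{i\}$ is feasible,
\[
T\cup\{i\}\succ_i S,\qquad\text{and}\qquad T\cup\{i\}\succeq_j T\quad\text{for all }j\in T.
\]
The last condition says that the members of $T$ \emph{accept} $i$. It is automatic under monotone preferences. The deviation replaces $T$ by $T\cup\{i\}$, and $S$ by the connected components of $S\setminus\{i\}$. The IS dynamics \emph{converge} if there is no infinite sequence of IS deviations, whatever the initial state and the choice of deviations. As there are finitely many states, this means that no nonempty sequence of deviations returns to its starting state.

By \emph{symmetric weights} we mean real numbers $w(i,j)=w(j,i)$, one for each pair of distinct players, adjacent or not. We write
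\[
w_i(S)=\sum_{j\in S\setminus\{i\}}w(i,j).
\]
The next lemma is the argument of \citet{BJ02}, with an extra condition because an abandoned coalition may fall apart.

\begin{lemma}\label{lem:potential}
The IS dynamics converge if there are symmetric weights such that, for every IS deviation of a player $i$ from $S$ to $T$,
\begin{itemize}
\item[(a)] $w_i(T\cup\{i\})>w_i(S)$, and
\item[(b)] $w(j,k)=0$ whenever $j$ and $k$ lie in different components of $S\setminus\{i\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi(\pi)$ be the total weight of the unordered pairs that share a coalition in $\pi$. By (b), the deviation changes $\Phi$ by $w_i(T\cup\{i\})-w_i(S)$, which is positive by (a). Hence no state is repeated.
\end{proof}

\section{Paths}\label{sec:paths}

In this section the players are $1,\dots,n$, in this order along a path. The feasible coalitions are the intervals $[\ell,r]=\{\ell,\dots,r\}$.

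\subsection{Monotone preferences}

A deviating player is an endpoint of her coalition both before and after she moves. The weights therefore only have to reflect how she ranks two chains of intervals, one growing to her left and one to her right. Earlier players fix the weights of the first chain, and she is free to fit the second chain around it.

\begin{theorem}\label{thm:paths}
If $(N,L)$ is a path and preferences are monotone, then the IS dynamics converge.
\end{theorem}

\begin{proof}
Call $[\ell,i]$ with $\ell\le i$ a \emph{left interval} of player $i$, and $[i,r]$ with $r>i$ a \emph{right interval}. Form the \emph{list} of $i$ by sorting all these intervals from worst to best according to $\succeq_i$, putting shorter intervals first in case of indifference and breaking remaining ties arbitrarily. By monotonicity, every interval on the list precedes its proper supersets. In particular, the list starts with $\{i\}$.

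We construct positive symmetric weights such that, for every $i$,
\begin{equation}\label{eq:list}
w_i\text{ is strictly increasing along the list of }i.
\end{equation}
In round $i=1,\dots,n$ we choose the weights $w(i,r)$ with $r>i$. The weights $w(\ell,i)$ with $\ell<i$ are already fixed and positive. So $w_i$ is already defined on the left intervals, where it strictly increases with length, and hence along the list. Give each right interval $[i,r]$ a real number $x_r$, inserted between these values or above them all, so that the numbers strictly increase along the whole list. The right intervals also appear in order of length, so with $x_i=w_i(\{i\})=0$ we have $x_i<x_{i+1}<\dots<x_n$. Set
\[
w(i,r)=x_r-x_{r-1}>0\qquad(i<r\le n).
\]
Then $w_i([i,r])=x_r$, which gives \eqref{eq:list}. Later rounds do not affect $w_i$.

Now let $i$ deviate from $S$ to $T$. Since $S\succeq_i\{i\}$, the set $T$ is nonempty. It is an interval adjacent to $i$ and disjoint from $S$, so $i$ is an endpoint of both $S$ and $T\cup\{i\}$. Both are therefore on her list, and \eqref{eq:list} gives condition (a) of Lemma~\ref{lem:potential}. Condition (b) holds because $S\setminus\{i\}$ is an interval or is empty.
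\end{proof}

\begin{example}
Let $n=4$. Suppose that the list of player $2$ is $\{2\},[2,3],[2,4],[1,2]$ and that the list of player $3$ is $\{3\},[2,3],[3,4],[1,3]$. In round $1$ any positive weights will do, say $w(1,2)=w(1,3)=w(1,4)=3$. Round $2$ requires $0<x_3<x_4<3$. Taking $x_3=1$ and $x_4=2$ gives $w(2,3)=w(2,4)=1$. Round $3$ requires $0<1<x_4<4$, so we may take $w(3,4)=2$.
\end{example}

\subsection{Individually rational preferences}

Under IR preferences, the dynamics on a path can cycle with four coalitions \citep[Example~3.3]{FGIM25}. With three coalitions, a state is a point of the plane, and a cycle would have to run both clockwise and counterclockwise. We use the Jordan curve theorem for polygons, in the following form: when one walks around a simple polygon, its interior stays on the same side.

\begin{theorem}\label{thm:three}
If $(N,L)$ is a path and preferences are IR, then every sequence of IS deviations starting from a state with at most three coalitions is finite.
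\end{theorem}

\begin{proof}
Nobody deviates to the empty set, so each deviation transfers an endpoint of a coalition to an adjacent coalition. The number of coalitions thus never increases. An infinite sequence would contain a cycle of distinct states, all with the same number $k\le3$ of coalitions. Each step of this cycle shifts one boundary past one player. No step is undone by the next one, since that player strictly prefers her new coalition. This rules out $k\le2$.

For $k=3$, represent the state with central coalition $[x,y]$ by the point $(x,y)$, with $x$ increasing eastward and $y$ northward. The cycle becomes a simple polygon made of horizontal and vertical unit steps. The steps going west or north are the arrivals in the central coalition.

Consider a westernmost vertical side, traversed from $(x,y)$ to $(x,y')$. Just before it, player $x$ moves from $[1,x]$ to the central coalition, and just after it she moves back. Hence $[x,y]\succ_x[1,x]\succ_x[x,y']$. If the side ran north, she would have accepted every arrival along it, giving $[x,y']\succeq_x[x,y]$. So it runs south, with the interior on its left. The same argument, applied to player $y$, shows that a northernmost horizontal side runs east, with the interior on its right. This is a contradiction.
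\end{proof}

\section{Trees}\label{sec:trees}

On trees, monotone preferences do not suffice for convergence \citep[Example~5.1]{FGIM25}. LAS preferences do, and the reason is again Lemma~\ref{lem:potential}.

\subsection{Local additively separable preferences}

We now move away from a root. Each player inherits only the weight of the edge to her parent, and a change of scale makes her own value agree with it.

\begin{theorem}\label{thm:trees}
If $(N,L)$ is a tree and preferences are LAS, then the IS dynamics converge.
\end{theorem}

\begin{proof}
Add $\varepsilon>0$ to $v_i(j)$ for every ordered pair of neighbors $i,j$. There are finitely many coalitions, so for small $\varepsilon$ all strict preferences are preserved. Newcomers are still always accepted, so every IS deviation remains an IS deviation. We may thus assume that $v_i(j)>0$ for all neighbors $i,j$.

Choose a root $r$ and set $\lambda_r=1$. Going down the tree, set $\lambda_j=\lambda_i\,v_i(j)/v_j(i)>0$ for each child $j$ of $i$. The weights $w(i,j)=\lambda_i\,v_i(j)$ are then symmetric. Condition (a) of Lemma~\ref{lem:potential} holds because $w_i$ is a positive multiple of the utility of $i$. Condition (b) holds because players in different components of $S\setminus\{i\}$ are not neighbors.
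\end{proof}

\subsection{The number of deviations}

The original proof of Theorem~\ref{thm:trees} also bounds the number of deviations \citep[Lemma~5.7 and Corollary~5.8]{FGIM25}. So that nothing is lost, we recover these bounds. The recurrence is theirs, but it can be obtained without labeling edges.

\begin{prop}
Consider LAS preferences on a tree rooted at an arbitrary player $r$. Let $C_i$ be the set of children of $i$, and let $P_j$ be the set of vertices on the path from $r$ to $j$, endpoints included. Then $r$ deviates at most $\sum_{j\in N}\prod_{i\in P_j}|C_i|$ times in any sequence of IS deviations. In particular, on a path there are at most $2n^2$ deviations in total.
\end{prop}

\begin{proof}
A deviating player $i$ joins a nonempty coalition. As the graph is a tree, this coalition contains exactly one of her neighbors, which we call her \emph{target}. She values the target strictly more than every neighbor in the coalition she leaves, and the two stay together until one of them deviates.

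Call a deviation of $i$ \emph{counted} if $i=r$, or if she leaves a coalition containing her parent. Let $b_i$ be the number of her counted deviations. The counted deviations of her children cut the sequence into $1+\sum_{j\in C_i}b_j$ phases, within which no child leaves her. The target of her first counted deviation in a phase is a child, whom she values more than her parent, if she has one. For the rest of the phase, each new target has a larger value than the previous one, and so is another child. Hence
\[
b_i\le |C_i|\Big(1+\sum_{j\in C_i}b_j\Big).
\]
Expanding this inequality from the root gives the bound on $b_r$. On a path, each product is at most $2$, so each player deviates at most $2n$ times.
\end{proof}

\section{Conclusion and future work}

Monotone games on paths and LAS games on trees converge for the same reason as symmetric additively separable games: every deviation increases the total weight inside coalitions. The topology is what allows suitable weights to be chosen one player at a time.

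\citet{FGIM25} ask how many deviations may be needed on a path under monotone preferences. Our proof gives no polynomial bound, because repeated insertion can produce weights of very different sizes. It would be interesting to settle this question, and to determine for which classes of preferences between LAS and monotone the weights of Lemma~\ref{lem:potential} exist on every tree.

\end{document}
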